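\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Loss}{\mathsf{Loss}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{When do token systems sustain cooperation?\\ Hidden availability and the power of two choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stability results for token systems assume that agents serve when they can. We let agents hide their availability, and ask how many requests must then go unserved in equilibrium. For agents with discount factor $\delta$ on a compatibility network, we determine the optimal loss over all mechanisms without money, under a connectivity assumption and away from one critical equality. If a weighted cut condition fails, the loss is constant. If it holds, the loss is $\Theta(\sqrt{1-\delta})$ with one candidate provider per request, and $\exp(-\Theta(1/(1-\delta)))$ with two or more. The exponential rate is attained by the minimum-token rule with interest-bearing tokens and balance-dependent prices, in an exact equilibrium from which no coalition gains by withholding service. On dense, well-connected networks, the required patience does not grow with the number of agents. For stochastic block models of superlogarithmic degree, we find the sharp benefit-to-cost threshold for efficient cooperation.
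\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of a token system is to deter free riding where money cannot be used. Free riding is often invisible. A hospital may keep a patient--donor pair off a kidney exchange platform~\cite{AR14}, and a parent in a babysitting cooperative may claim to be busy. The platform cannot tell an agent who will not help from one who cannot.

Recent work studies such thin markets through the stability of token balances. In the model of Ashlagi, Kerimov, Tamuz and Zhao~\cite{AKTZ}, each request has $d$ random candidate providers, and the one with the fewest tokens serves. With symmetric agents, balances are unstable for $d=1$ and stable for $d\ge2$. Sentenac, Yang and Yu~\cite{SYY} characterize stability on every compatibility network by a cut condition. In both papers, stability stands in for cooperation: agents serve whenever they are selected, and an agent who stopped serving would still be served by the others.

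Once agents can hide, some requests must be refused, and honest agents will sometimes be refused too. For two agents trading privately observed favors, the resulting loss is of order $\sqrt{1-\delta}$~\cite{Kaw19}. We ask whether the small amount of choice that stabilizes balances also reduces this cost of incentives, and on which networks.

\paragraph{Our contributions.}
We add benefits, costs and privately observed availability to the model of~\cite{SYY}, and determine the smallest loss attainable in any Nash equilibrium of any mechanism (Theorem~\ref{thm:main}). A weighted cut condition decides whether the loss vanishes as $\delta\to1$. When it does, a second candidate improves the optimal loss from $\Theta(\sqrt{1-\delta})$ to $\exp(-\Theta(1/(1-\delta)))$. Every connected stable system is in the exponential regime when candidates are available with probability close to one (Corollary~\ref{cor:stable}). This gives the stability criterion of~\cite{SYY} a strategic foundation.

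The upper bound comes from an explicit minimum-token mechanism with a nonasymptotic guarantee (Theorem~\ref{thm:mech}). Truthful volunteering is an exact equilibrium, and it gives every agent the highest payoff she can obtain under any strategy profile. The loss remains exponentially small at all future dates. On the complete network, the bounds are uniform in the number of agents (Corollary~\ref{cor:complete}). For stochastic block models, we identify the benefit-to-cost ratio at which the loss drops from constant to exponentially small (Theorem~\ref{thm:sbm}).

\subsection{Related literature}

\paragraph{Token systems with strategic agents.}
Kash, Friedman and Halpern~\cite{KFH15} construct approximate equilibria in threshold strategies for large homogeneous groups. Johnson, Simchi-Levi and Sun~\cite{JSS14} obtain an always-trade equilibrium under the minimum-token rule using punishments, which are removed in~\cite{BDJ18}. In these models, all agents or a constant fraction of them can serve each request. We allow as few as two candidates, drawn from a network, and compare with all mechanisms.

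\paragraph{Favor exchange and repeated games.}
Chip strategies for two agents are studied in~\cite{Mob01,OS18,Kaw19}. Hauser and Hopenhayn~\cite{HH08} show the value of state-dependent exchange rates and of entitlements that drift over time. Our mechanism has both features. Its interest rate is the rate of time preference, as in Friedman's rule~\cite{Fri69}, and its analysis is an instance of self-generation~\cite{APS90,FLM94}. Polynomial rates of convergence for general repeated games are established in~\cite{HT16,SW25}. Our square-root regime is the counterpart of those results, and the use of martingales for the lower bound follows~\cite{SW25}. Our main contribution is the exponential regime.

\paragraph{Allocation without money.}
Ties between agents allow utility to be transferred without waste, as observed by Athey and Bagwell~\cite{AB01}. For repeated allocation of one resource, Balseiro, Gurkan and Sun~\cite{BGS19} obtain polynomial rates. The closest result to ours is due to Blanchard and Jaillet~\cite{BJ24}, who prove a welfare gap of $O((1-\delta)e^{-c/\sqrt{1-\delta}})$ in that problem when independent values tie with positive probability. For service exchange, we obtain the exponent $1/(1-\delta)$, prove that it is optimal, and control its dependence on the network and its size.

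\paragraph{Load balancing and closed networks.}
Our potential is a variant of the two-sided exponential potential of Peres, Talwar and Wieder~\cite{PTW15}, and we reduce drift to cuts by the level-set decomposition used in~\cite{SYY}. Without incentives, Banerjee, Kanoria and Qian~\cite{BKQ18} obtain exponentially small losses in closed networks under a Hall-type condition. A difference here is that the potential must be controlled along every path, because agents can manipulate its drift.

\section{Token systems with hidden availability}

There are $n\ge2$ agents, a request distribution $(p_i)$ with all $p_i>0$, and a nonnegative compatibility matrix $W$ with positive row sums. Write $P(i,j):=W(i,j)/\sum_kW(i,k)$ and $P(i,S):=\sum_{j\in S}P(i,j)$. In each period $t=0,1,\dots$, a requester $r_t$ is drawn from $(p_i)$. Then $d$ independent draws from $P(r_t,\cdot)$ form the candidate set $\cC_t$. Each candidate is \emph{available} independently with probability $q\in(0,1)$, and $A_t\subseteq\cC_t$ is the set of available candidates. The sampling model of~\cite{SYY} is the limit $q=1$. Periods are independent, and we write $(r,\cC,A)$ for a generic one.

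The pair $(r_t,\cC_t)$ is public, but each candidate's availability is known only to her. At most one member of $A_t$ serves the request. Serving costs $1$, and being served is worth $b_i>1$ to agent $i$, so self-service yields $b_i-1$. Unequal costs are covered by measuring each agent's utility in units of her own cost. Agent $i$ maximizes the expectation of $\Pi_i:=\sum_t\delta^tu_{t,i}$, where $u_{t,i}$ is her payoff in period $t$ and $\delta\in(0,1)$.

A \emph{mechanism} is any protocol by which the agents and a platform decide who serves. It may use commitment, randomization, private messages and the entire history, but no money. Availability affects play only through the agent's own actions, and an available candidate can always behave exactly like an unavailable one. In particular, each agent can guarantee a nonnegative payoff.

A request is \emph{lost} if $A_t\ne\emptyset$ and nobody serves. For a mechanism and a strategy profile, define
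\[
 \Loss_t:=(1-\delta)\sum_{k\ge0}\delta^k\Pr[\text{the request of period }t+k\text{ is lost}].
\]
Let $\Loss^*(\delta)$ be the infimum of $\Loss_0$ over all mechanisms and all their Nash equilibria. Throughout, we write
\[
 b:=\max_ib_i,\quad b_{\min}:=\min_ib_i,\quad \bar p:=\max_ip_i,\quad
 \mu_i:=\Pr[r=i,\,A\ne\emptyset],\quad T:=\frac{\bar p}{1-\delta}.
\]
The average welfare shortfall lies between $(b_{\min}-1)\Loss_0$ and $(b-1)\Loss_0$. The \emph{patience} $T$ is the expected discounted number of requests of the most active agent.

\subsection{Efficiency criterion}

A group $S$ must serve every request for which only its members are available, or else that request is lost. We compare this unavoidable work with the group's benefit from the system:
\begin{equation}\label{eq:kappa}
 \kappa:=\max_{\emptyset\ne S\subseteq[n]}\frac{\Pr[\emptyset\ne A\subseteq S]}{\sum_{i\in S}b_i\mu_i}.
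\end{equation}
Join two agents $j\ne k$ if $W(i,j)W(i,k)>0$ for some $i$, and call the network \emph{linked} if the resulting graph is connected. For instance, a connected network in which all agents can serve themselves is linked.

\begin{theorem}\label{thm:main}
Fix a linked network, $d$, $q$ and the benefits. As $\delta\to1$,
\[
 \Loss^*(\delta)=
 \begin{cases}
 \Theta(1),&\kappa>1,\\
 \Theta\bigl(\sqrt{1-\delta}\bigr),&\kappa<1\text{ and }d=1,\\
 \exp\bigl(-\Theta\bigl(1/(1-\delta)\bigr)\bigr),&\kappa<1\text{ and }d\ge2.
 \end{cases}
\]
\end{theorem}

The proof is in Section~\ref{sec:proof-main}. We do not classify the critical case $\kappa=1$ or networks that are not linked.

We can now relate incentives to stability. By \cite[Theorem~1]{SYY}, the nonstrategic system on a connected network is stable under the minimum-token rule if and only if
\begin{equation}\label{eq:stable}
 \Pr[\cC\cap S\ne\emptyset]>\sum_{i\in S}p_i\qquad\text{for all }\emptyset\ne S\subsetneq[n].
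\end{equation}

\begin{corollary}\label{cor:stable}
If \eqref{eq:stable} holds, then for any benefits $b_i>1$ and all $q$ close enough to $1$, $\Loss^*(\delta)=\exp(-\Theta(1/(1-\delta)))$. If some $S$ satisfies the strict reverse inequality, then $\Loss^*(\delta)=\Theta(1)$ whenever $q$ and all $b_i$ are close enough to $1$.
\end{corollary}

Larger benefits can make up for instability, as the next example shows.

\begin{example}
Take the star $K_{1,4}$ with uniform requests, $d=2$, and candidates drawn uniformly from closed neighborhoods. This system is unstable \cite[Example~1]{SYY}. Let all benefits equal $b$. As $q\to1$, the maximum in \eqref{eq:kappa} is attained by the center alone, and
\[
 \kappa\longrightarrow\frac{\frac15\cdot\frac1{25}+\frac45\cdot\frac14}{b/5}=\frac{26}{25b}.
\]
For $q$ near $1$, the optimal loss is thus constant if $b<1.04$ and exponentially small if $b>1.04$.
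\end{example}

\subsection{The minimum-token mechanism}\label{sec:mech}

Let $f(S):=\Pr[A\cap S\ne\emptyset]$. A \emph{workload} is a vector $x\in\R^n$ with $\sum_ix_i=f([n])$. It has \emph{margin} $h\ge0$ if, for all $i\in[n]$ and $S\subseteq[n]$,
\begin{equation}\label{eq:margin}
 v_i:=b_i\mu_i-x_i\ge h,\qquad f(S)-\sum_{j\in S}x_j\ge h\min\{|S|,n-|S|\}.
\end{equation}
Thus $x_i$ is a target rate of service for agent $i$, and $v_i$ is her target payoff per period. Taking $S=[n]\setminus\{i\}$ gives $x_i\ge h$, and hence
\begin{equation}\label{eq:xbounds}
 h\le x_i\le b\bar p,\qquad h\le v_i\le b\bar p,\qquad nh\le1.
\end{equation}

The mechanism keeps a public vector $s\in\R^n$ of token balances. Its parameters are a workload $x$, initial balances $s_0$, a debt limit $L$, a cap $U$, a closure probability $\theta(s)$, and a convex $C^1$ function $\psi:\R\to\R$ with $\psi'>0$. Put $\Psi(s):=\sum_i\psi(s_i)$. A period proceeds as follows.
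\begin{enumerate}
\item \emph{Selection.} Available candidates choose whether to volunteer. Volunteers with $s_j>U$ are excused. Among the others, the provider $a$ minimizes $s_j-\ind{j=r}$. An agent who is selected but does not deliver is treated as not having volunteered.
\item \emph{Price.} The provider is to earn one token and the requester is to pay $\tau$ tokens, where $\tau$ solves $\Psi(s+e_a-\tau e_r)=\Psi(s)$. If there is no provider or no solution, then $\tau=\infty$.
\item \emph{Trade.} The market is closed with probability $\theta(s)$, independently of $(r,A)$. Service takes place if the market is open, $\tau\le b_r$ and $s_r\ge-L$. In that case $s^+:=s+e_a-\tau e_r$, and otherwise $s^+:=s$.
\item \emph{Interest.} Let $\sigma_i(s)$ be the expectation of $(b_i-\tau)\ind{r=i,\text{ service takes place}}$ when the market is open and all of $A$ volunteers. The next balances are
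\begin{equation}\label{eq:update}
 s':=\delta^{-1}\bigl(s^++v-(1-\theta(s))\sigma(s)\bigr).
\end{equation}
\end{enumerate}
The self-service correction in step~1 reduces to a tie-breaking rule when balances are integers. In Theorem~\ref{thm:mech}, $\psi$ is linear on an interval around zero whose length is proportional to $1/(1-\delta)$. While all balances are well inside it, the price is exactly one token and $v-\sigma=\mu-x$. Under \eqref{eq:stable} with $q$ near $1$, one can take $x=\mu$. In that range, apart from rare closures, the mechanism is then the minimum-token rule with interest at rate $1/\delta-1$.

We measure the sparsity of the network by $\Lambda:=n\max_{i,j}\Pr[j\in\cC\mid r=i]\in[1,n]$.

\begin{theorem}\label{thm:mech}
There are absolute constants $C_0,c_0>0$ with the following property. Suppose that some workload has margin $h>0$, let $\phi:=h/(b\bar p)$, and assume $T\ge C_0\phi^{-3}\ln(2\Lambda/\phi)$. Then the parameters of the minimum-token mechanism can be chosen so that the following hold.
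\begin{enumerate}
\item[(a)] Volunteering whenever available is a perfect Bayesian equilibrium. After any history, no strategy profile gives any agent a higher expected payoff. At the start of each period, every agent's equilibrium continuation payoff is nonnegative.
\item[(b)] In this equilibrium, for every $t\ge0$,
\[
 \Loss_t\le\frac{3}{b_{\min}-1}\exp(-c_0\phi^3T).
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof-mech}; we have not optimized the constants. The update \eqref{eq:update} makes a token worth exactly the cost of one service, so that providers are exactly compensated, provided that balances stay bounded \emph{whatever the agents do}. Boundedness is the main difficulty, since debts compound. The price is chosen so that no trade changes $\Psi$. Only the interest step can then increase $\Psi$, and that step depends on the distribution of $A$, which agents cannot manipulate. The cut inequalities therefore control $\Psi$ along every path.

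The mechanism requires the platform to know $\delta$, the benefits and the law of $(r,A)$. The following lower bounds allow the same knowledge. They are proved in Section~\ref{sec:proof-lower}.

\begin{proposition}\label{prop:lower}
The following hold on every network.
\begin{enumerate}
\item[(a)] For every $S\subseteq[n]$, $\Loss^*(\delta)\ge\Pr[\emptyset\ne A\subseteq S]-\sum_{i\in S}b_i\mu_i$.
\item[(b)] If $\xi:=\Pr[A\ne\emptyset,\,r\notin A]>0$, then $\Loss^*(\delta)\ge\frac{\xi}{2b}(1-q)^{2bdT/\xi}$.
\item[(c)] If $d=1$ and $\nu_i:=\Pr[\cC=\{i\},\,r\ne i]$, then
\[
 \Loss^*(\delta)\ge\frac{\min\{q,1-q\}}{24b}\sum_{i:\,\nu_i\ge16(1-\delta)}\sqrt{\nu_i(1-\delta)}.
\]
\end{enumerate}
\end{proposition}

\section{Large markets with community structures}\label{sec:large}

We now let $n$ grow, with $p_i=1/n$, a common benefit $b>1$, and $b,d,q$ fixed. Here $T=1/(n(1-\delta))$. A bounded $T$ means that each agent looks ahead over a bounded number of her own requests. On the complete network of~\cite{AKTZ}, this is enough. The results of this section are proved in Section~\ref{sec:proof-large}.

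\begin{corollary}\label{cor:complete}
Let $W$ be the all-ones matrix. There is $T_0$ such that, whenever $T\ge T_0$, $\Loss^*(\delta)=e^{-\Theta(T)}$ if $d\ge2$, whereas $\Loss^*(\delta)=\Omega(T^{-1/2})$ if $d=1$. Both $T_0$ and the implied constants depend only on $b,d,q$.
\end{corollary}

Next, consider the stochastic block model of~\cite{SYY}. The agents form communities $H_1,\dots,H_m$ of sizes $\alpha_1n,\dots,\alpha_mn$. Distinct agents $i\in H_u$ and $j\in H_v$ have $W(i,j)=W(j,i)=1$ independently with probability $c_{uv}L_n/n\le1$, and weight zero otherwise. Also, $W(i,i)=1$. The numbers $m$, $\alpha_u>0$ and $c_{uv}=c_{vu}>1$ are fixed. Define
\[
 R(u,v):=\frac{\alpha_vc_{uv}}{\sum_k\alpha_kc_{uk}},\qquad F(z):=(1-q+qz)^d-(1-q)^d,
\]
and
\[
 b^*:=\max_{y\in\{0,1\}^m\setminus\{0\}}\frac{\sum_u\alpha_uF((Ry)_u)}{F(1)\sum_u\alpha_uy_u}\ge1.
\]

\begin{theorem}\label{thm:sbm}
Let $d\ge2$ and $L_n/\ln n\to\infty$. There are constants $C,c>0$, independent of $n$ and $\delta$, such that the following hold with high probability over the network.
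\begin{enumerate}
\item[(a)] If $b>b^*$, then $e^{-CT}\le\Loss^*(\delta)\le e^{-cT}$ for every $\delta$ with $T\ge C\ln(2n/L_n)$. The minimum-token mechanism attains the upper bound.
\item[(b)] If $b<b^*$, then $\Loss^*(\delta)\ge c$ for every $\delta$.
\end{enumerate}
\end{theorem}

At $q=1$, the equality $b^*=1$ is the weak form of the block-cut condition of~\cite{SYY}, written for complementary sets. Thus $b^*$ measures the severity of their community obstruction.

\section{Proof of Theorem~\ref{thm:mech}}\label{sec:proof-mech}

We first prove two lemmas for general parameters. Let $\pi(z):=\psi(z+1)-\psi(z)$, a positive nondecreasing function. The price equation is equivalent to
\begin{equation}\label{eq:price}
 \psi(s_r)-\psi(s_r-\tau)=\pi\bigl(s_a-\ind{a=r}\bigr),
\end{equation}
since both give $\tau=1$ when $a=r$. Hence $\tau>0$, and step~1 selects a cheapest volunteer among those not excused. Call a set $\cX\subseteq\R^n$ \emph{invariant} if $s\in\cX$ implies $s'\in\cX$ for every requester, every set of volunteers, and an open or closed market. Let $D(s):=-\sum_is_i$ be the total debt.

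\subsection{Bounded balances imply equilibrium}

\begin{lemma}\label{lem:eq}
Suppose that $s_0$ lies in a bounded invariant set $\cX$. From any $s\in\cX$ and under any strategy profile, agent $i$'s expected payoff is at most $V_i(s):=s_i+v_i/(1-\delta)$, with equality under truthful volunteering. Truthful volunteering is a perfect Bayesian equilibrium, and under it
\begin{equation}\label{eq:debt}
 D(s)=\E\bigl[(b_r-1)\ind{\text{lost}}+\delta D(s')\mid s\bigr],\qquad
 \Loss_t\le\frac{1-\delta}{b_{\min}-1}\,\E D(s_t).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_i:=(b_i-\tau)\ind{r=i,\text{ service takes place}}$. A provider's token offsets her cost, so $u_i+s_i^+-s_i=Y_i$ for every $i$. By \eqref{eq:update},
\begin{equation}\label{eq:bellman}
 u_i+\delta V_i(s')=V_i(s)+Y_i-(1-\theta(s))\sigma_i(s).
\end{equation}
Removing volunteers can only raise the price. Hence, for each realization of $(r,A)$ and of the closure, every $Y_i$ is maximized when all of $A$ volunteers. In that case $\E Y_i=(1-\theta(s))\sigma_i(s)$. Iterating \eqref{eq:bellman}, and using the boundedness of $V_i$ on $\cX$, proves the first assertion. The comparison holds for each realization of $(r,A)$, so truthful volunteering is also optimal at every information set.

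Now sum \eqref{eq:bellman} over $i$ and take expectations under truthful play. Since $\sum_iv_i=\E[(b_r-1)\ind{A\ne\emptyset}]$, we obtain the identity in \eqref{eq:debt}. Iterating it gives the inequality.
\end{proof}

\subsection{A pathwise bound on the potential}

For a state $s$, write
\[
 \lambda_i:=\psi'(s_i),\qquad \omega_i:=\psi'(s_i+3b)-\psi'(s_i-3b),\qquad Q:=\sum_i|\lambda_i-\lambda_*|,
\]
where $\lambda_*>0$ is a median of $\pi(s_1),\dots,\pi(s_n)$.

\begin{lemma}\label{lem:step}
Let $x$ have margin $h\ge0$. Suppose that $\delta\ge3/4$ and $(1-\delta)(\|s\|_\infty+b)\le b\bar p/2$. Suppose also that $\Pr[s_j>U\text{ for some }j\in A\mid r=i]\le\zeta$ for all $i$. Then every possible next state satisfies $\|s'-s\|_\infty\le3b$ and
\begin{align}
 \delta\bigl(\Psi(s')-\Psi(s)\bigr)\le{}&-hQ+(1-\delta)\sum_i\lambda_is_i+5b\bar p\sum_i\omega_i\notag\\
 &+(\theta(s)+\zeta)\,b\bar p\sum_i\lambda_i+b\psi'(-L).\label{eq:step}
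\end{align}
Moreover, $s_i'\ge s_i$ whenever $-v_i/(1-\delta)\le s_i<-L$.
\end{lemma}

\begin{proof}
Write $\theta=\theta(s)$. By \eqref{eq:update},
\[
 \delta(s'-s^+)=v-(1-\theta)\sigma+(1-\delta)s^+.
\]
We have $v_i,\sigma_i\in[0,b\bar p]$ and $\|s^+-s\|_\infty\le b$. Each coordinate of the displayed vector is therefore at most $3b\bar p/2$ in absolute value, which gives $\|s'-s\|_\infty\le3b$.

Since $\Psi(s^+)=\Psi(s)$, convexity gives both $\Psi(s')-\Psi(s)\le\sum_i\psi'(s_i')(s_i'-s_i^+)$ and $\sum_i\lambda_i(s_i^+-s_i)\le0$. Using $|\psi'(s_i')-\lambda_i|\le\omega_i$, we obtain
\begin{equation}\label{eq:step1}
 \delta\bigl(\Psi(s')-\Psi(s)\bigr)\le\sum_i\lambda_i(v_i-\sigma_i)+\theta b\bar p\sum_i\lambda_i+(1-\delta)\sum_i\lambda_is_i+\frac32b\bar p\sum_i\omega_i.
\end{equation}

We next bound $\sum_i\lambda_i\sigma_i$ from below. Fix $(r,A)$ with $A\ne\emptyset$, and let $Y\ge0$ be the requester's surplus $Y_r$ when the market is open and all of $A$ volunteers. Put $\pi_A:=\min_{j\in A}\pi(s_j)$. Call $(r,A)$ \emph{exceptional} if $s_r<-L$ or some $j\in A$ has $s_j>U$. We claim that
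\begin{equation}\label{eq:surplus}
 \lambda_rY\ge\psi(s_r)-\psi(s_r-b_r)-\pi_A-b\lambda_r\ind{\text{exceptional}}.
\end{equation}
In the exceptional case, the right side is negative by convexity. Otherwise, the right side of \eqref{eq:price} is at most $\pi_A$. If $\tau>b_r$, the right side of \eqref{eq:surplus} is again negative. If $\tau\le b_r$, it is at most
\[
 \psi(s_r-\tau)-\psi(s_r-b_r)\le\lambda_r(b_r-\tau)=\lambda_rY.
\]
This proves the claim. Taking expectations yields
\begin{equation}\label{eq:step2}
 \sum_i\lambda_i\sigma_i\ge\sum_ib_i\mu_i(\lambda_i-\omega_i)-\E\bigl[\pi_A\ind{A\ne\emptyset}\bigr]-\zeta b\bar p\sum_i\lambda_i-b\psi'(-L).
\end{equation}

Apply \eqref{eq:margin} to the level sets $S_z:=\{j:\pi(s_j)\le z\}$:
\begin{align*}
 \E\bigl[\pi_A\ind{A\ne\emptyset}\bigr]
 &=\int_0^\infty\bigl(f([n])-f(S_z)\bigr)\,dz
 \le\int_0^\infty\Bigl(\sum_{j\notin S_z}x_j-h\min\{|S_z|,n-|S_z|\}\Bigr)dz\\
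 &=\sum_jx_j\pi(s_j)-h\sum_j|\pi(s_j)-\lambda_*|
 \le\sum_jx_j\lambda_j-hQ+2b\bar p\sum_j\omega_j.
\end{align*}
The last inequality uses $|\pi(s_j)-\lambda_j|\le\omega_j$ and \eqref{eq:xbounds}. Combining this with \eqref{eq:step1}, \eqref{eq:step2} and $v_i=b_i\mu_i-x_i$ proves \eqref{eq:step}.

Finally, if $s_i<-L$, then $\sigma_i=0$ and $s_i^+\ge s_i$. Hence $s_i'\ge(s_i+v_i)/\delta$, which is at least $s_i$ when $s_i\ge-v_i/(1-\delta)$.
\end{proof}

\subsection{An invariant set with exponentially small debt}

\paragraph{Parameters.}
By \eqref{eq:xbounds} and $n\bar p\ge1$, we have $\phi\le nh\le1$ and $b\le bn\bar p\le1/\phi$. Set
\[
 \gamma:=\frac h{100},\quad \beta:=\frac{\phi}{4000b},\quad M:=\frac{\phi h}{12000(1-\delta)},\quad
 N:=\beta M=\frac{\phi^3T}{48\cdot10^6},\quad \epsilon:=e^{-N},\quad K:=\frac{e^{-N/4}}{1-\delta}.
\]
For a large enough $C_0$, the hypothesis on $T$ gives
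\begin{equation}\label{eq:N}
 e^{N/4}\ge10^5\Lambda/\phi^2.
\end{equation}
In particular, $M\ge4000b$, $\delta\ge3/4$ and $K\le nM/6$. Define $\psi$ by $\psi(0)=0$ and
\[
 \psi'(z):=\begin{cases}
 \epsilon,&z\le-2M,\\
 1-\epsilon\bigl(e^{\beta(-z-M)}-1\bigr),&-2M\le z\le-M,\\
 1,&-M\le z\le M,\\
 1+\epsilon\bigl(e^{\beta(z-M)}-1\bigr),&z\ge M.
 \end{cases}
\]
This derivative is positive, continuous and nondecreasing, and $\psi(z)\ge z$. Let $Z(s):=-\Psi(s)-K$, and take
\[
 L:=2M,\qquad U:=4M,\qquad\theta(s):=\frac{\phi Z(s)}{100nM},\qquad s_0:=-\frac Kn\mathbf 1.
\]
We will show that
\[
 \cX:=\{s\in[-3M,5M]^n:Z(s)\ge0\}
\]
is invariant. It contains $s_0$, because $Z(s_0)=0$. Fix $s\in\cX$ and omit the argument $s$. Then $K+Z=-\Psi\le D\le3nM$, so $0\le\theta\le3\phi/100$.

\paragraph{Step 1: balances stay in $[-3M,5M]$.}
Call agent $j$ \emph{rich} if $s_j>3M$. A rich agent has
\[
 \psi(s_j)\ge\frac M2\psi'\Bigl(\frac{5M}2\Bigr)\ge\frac M2e^{N/2}.
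\]
Since $\Psi\le0$ and every $\psi(s_i)\ge-3M$, there are at most $6ne^{-N/2}$ rich agents. Conditional on any requester, $A$ therefore contains a rich agent with probability at most
\[
 \zeta:=6\Lambda e^{-N/2}\le\phi/100.
\]
Also, $(1-\delta)(5M+b)\le h/2\le b\bar p/2$, so Lemma~\ref{lem:step} applies with this $\zeta$. It shows that balances move by at most $3b\le M$, and that balances below $-2M$ do not decrease. It remains to show that balances above $4M$ do not increase.

Let $s_i>4M$. Agent $i$ is excused, so $s_i^+\le s_i$. Suppose that $r=i$, and that $A$ is nonempty, volunteers, and contains no rich agent. The right side of \eqref{eq:price} is then at most $\psi'(3M+1)\le3e^N$, while $\psi'\ge e^{2N}/2$ on $[s_i-1,s_i]$. Hence $\tau\le6e^{-N}\le\zeta$. It follows that
\[
 \sigma_i\ge(b_i-\zeta)(\mu_i-\bar p\zeta)\ge b_i\mu_i-2\zeta b\bar p.
\]
Consequently, for every outcome of the period,
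\[
 \delta(s_i'-s_i)\le-x_i+(2\zeta+\theta)b\bar p+5M(1-\delta)\le-h+\frac h{20}+\frac h{2400}<0.
\]

\paragraph{Step 2: the median is controlled.}
We claim that
\begin{equation}\label{eq:median}
 n(\lambda_*-1)\le4Q,\qquad n(1-\lambda_*)\le12Q+3Z/M.
\end{equation}
Since $\sum_is_i\le0$ and $s_i\ge-3M$, at least $n/4$ agents have $s_i\le M$, and hence $\lambda_i\le1$. This gives the first inequality.

For the second, assume $\lambda_*<1$. If $\Psi<-nM/2$, then $Z\ge nM/3$ and the inequality is immediate. Otherwise, let $J:=\{i:s_i\ge-M\}$. The quantity $\psi(s_i)+M=\psi(s_i)-\psi(-M)$ is negative for $i\notin J$ and at most $6M\lambda_i$ for $i\in J$. Its sum over all $i$ is at least $nM/2$, so $\sum_{i\in J}\lambda_i\ge n/12$. Since $\lambda_i\ge1$ on $J$,
\[
 Q\ge\sum_{i\in J}(\lambda_i-\lambda_*)\ge(1-\lambda_*)\sum_{i\in J}\lambda_i\ge\frac{n(1-\lambda_*)}{12}.
\]
This proves \eqref{eq:median}. Define $w(z):=|\psi'(z)-1|+\epsilon$ and $\bar w:=\sum_iw(s_i)$. By \eqref{eq:median} and the triangle inequality,
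\begin{equation}\label{eq:w}
 \sum_i\lambda_i\le n+5Q,\qquad \bar w\le13Q+3Z/M+n\epsilon.
\end{equation}

\paragraph{Step 3: the constraint $Z\ge0$ is preserved.}
The function $\ln w$ is $\beta$-Lipschitz, and $\psi''\le\beta w$ almost everywhere. Thus $\omega_i\le6b\beta e^{3b\beta}w(s_i)\le7b\beta w(s_i)$. The terms of \eqref{eq:step} now satisfy
\begin{align*}
 5b\bar p\sum_i\omega_i&\le35b^2\bar p\beta\,\bar w\le\gamma\bar w,\\
 (1-\delta)\sum_i\lambda_is_i&\le(1-\delta)(5M\bar w-D)\le\gamma\bar w-e^{-N/4},\\
 (\theta+\zeta)b\bar p\sum_i\lambda_i&\le\gamma Z/M+\zeta bn\bar p+20\gamma Q.
\end{align*}
The last line uses \eqref{eq:w}, $\theta bn\bar p=\gamma Z/M$ and $(\theta+\zeta)b\bar p\le4\gamma$. Substitute these bounds into \eqref{eq:step}, write $2\gamma\bar w=3\gamma\bar w-\gamma\bar w$, and bound $3\gamma\bar w$ by \eqref{eq:w}. The coefficient of $Q$ is $(-100+20+39)\gamma<0$. The constant term is
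\[
 \zeta bn\bar p+b\epsilon+3\gamma n\epsilon-e^{-N/4}\le\frac{8\Lambda e^{-N/2}}{\phi}-e^{-N/4}\le0
\]
by \eqref{eq:N}. Hence every possible next state satisfies
\begin{equation}\label{eq:drift}
 \delta\bigl(\Psi(s')-\Psi(s)\bigr)\le-\gamma\bar w+10\gamma Z/M.
\end{equation}
In particular, $Z(s')\ge(1-10\gamma/(\delta M))Z(s)\ge0$, so $\cX$ is invariant. On $\cX$ we have $V_i\ge h/(1-\delta)-3M\ge0$. Part~(a) follows from Lemma~\ref{lem:eq}.

\paragraph{Step 4: the expected debt stays small.}
Consider truthful play. When the market is closed, every request with $A\ne\emptyset$ is lost. By \eqref{eq:debt} and $\sum_iv_i\ge nh$,
\[
 \delta\,\E[D(s')-D(s)\mid s]\le(1-\delta)D-\theta nh=(1-\delta)D-\phi\gamma Z/M.
\]
Let $k:=12/\phi$ and $\Phi:=\Psi+kD$, so that $(k-1)D\le\Phi\le kD$ on $\cX$. Since $\psi(z)-z\le|z|w(z)$, we have $D-K\le Z+5M\bar w$. Moreover, $\gamma/(5M)=2k(1-\delta)$. Together with \eqref{eq:drift}, these facts give
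\begin{align*}
 \delta\,\E[\Phi(s')-\Phi(s)\mid s]
 &\le-\gamma\bar w-2\gamma Z/M+k(1-\delta)D\\
 &\le-2k(1-\delta)(D-K)+k(1-\delta)D\\
 &\le(1-\delta)\bigl(2kK-\Phi(s)\bigr).
\end{align*}
As $\Phi(s_0)\le kK$ and $(1-\delta)/\delta\le1$, induction yields $\E\Phi(s_t)\le2kK$ for all $t$. Thus $\E D(s_t)\le3K$, and \eqref{eq:debt} gives $\Loss_t\le3e^{-N/4}/(b_{\min}-1)$. This is part~(b). \qed

\section{Deferred proofs}

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sec:proof-lower}

Fix a mechanism and a Nash equilibrium.

\paragraph{Part (a).}
A member of $S$ serves whenever $\emptyset\ne A_t\subseteq S$ and the request is not lost. Each agent can guarantee zero, so
\[
 0\le(1-\delta)\sum_{i\in S}\E\Pi_i\le\sum_{i\in S}b_i\mu_i-\Pr[\emptyset\ne A\subseteq S]+\Loss_0.
\]

\paragraph{Part (b).}
Let $\ell_i:=(1-\delta)\sum_t\delta^t\Pr[r_t=i,\text{ request $t$ is lost}]$, so that $\sum_i\ell_i=\Loss_0$. Consider the deviation in which $i$ follows her equilibrium strategy as if she were unavailable in every period with $r_t\ne i$. Let $\ell_i'$ be the value of $\ell_i$ under this deviation. The deviator serves only herself, so
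\[
 (1-\delta)\E\Pi_i\ge b_i(\mu_i-\ell_i')-\Pr[r=i,\ i\in A].
\]
The left sides sum to at most $\sum_i(b_i-1)\mu_i$. Summing over $i$ therefore gives $\sum_i\ell_i'\ge\xi/b$.

Let $N_{i,t}$ count the periods before $t$ in which $i$ is a candidate and not the requester. Condition on the requesters and candidate sets up to time $t$, with $r_t=i$. Play through time $t$ under the deviation has the law of equilibrium play conditioned on $i$ being unavailable in those $N_{i,t}$ periods. That event has conditional probability $(1-q)^{N_{i,t}}$. Also, $N_{i,t}$ is independent of $r_t$ and has mean at most $t\Pr[i\in\cC]$. For $k>0$, split according to whether $N_{i,t}\le k$ and apply Markov's inequality:
\[
 \ell_i'\le(1-q)^{-k}\ell_i+(1-\delta)\sum_t\delta^tp_i\frac{t\Pr[i\in\cC]}k
 \le(1-q)^{-k}\ell_i+\frac{T\Pr[i\in\cC]}k.
\]
Hence $\xi/b\le(1-q)^{-k}\Loss_0+dT/k$. Taking $k=2bdT/\xi$ proves the bound.

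\paragraph{Part (c).}
When $d=1$, the payoff that $i$ would receive if no request were lost is
\[
 \Pi_i^\circ:=\sum_t\delta^t\bigl(b_i\ind{r_t=i,\,A_t\ne\emptyset}-\ind{i\in A_t}\bigr).
\]
The differences $X_i:=\Pi_i-\Pi_i^\circ$ satisfy $\sum_i\E|X_i|\le2b\,\Loss_0/(1-\delta)$.

Fix $i$ with $\nu_i\ge16(1-\delta)$. Let $\cG_t^-$ be generated by $(r_k,\cC_k)_{k\le t}$ and $(\ind{i\in A_k})_{k<t}$, and let $\cG_t$ also include $\ind{i\in A_t}$. Consider an atom $G$ of $\cG_t^-$ on which $\cC_t=\{i\}$ and $r_t\ne i$. On $G\cap\{i\in A_t\}$, agent $i$ can play from then on as if she had been unavailable in period $t$. Her availability is independent of all other exogenous randomness, so the equilibrium condition implies
\[
 \E[\Pi_i\mid G,\,i\in A_t]\ge\E[\Pi_i\mid G,\,i\notin A_t].
\]
For $\Pi_i^\circ$, the first conditional expectation is smaller than the second by $\delta^t$. Thus, with $q_*:=\min\{q,1-q\}$,
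\[
 \bigl|\E[X_i\mid\cG_t]-\E[X_i\mid\cG_t^-]\bigr|\ge q_*\delta^t\qquad\text{on }G.
\]

Let $\mathcal S$ be the square root of the sum of the squared increments of the Doob martingale of $X_i$ along $\cG_0^-,\cG_0,\cG_1^-,\dots$. We have shown that
\[
 \mathcal S^2\ge q_*^2I,\qquad\text{where } I:=\sum_t\delta^{2t}\ind{\cC_t=\{i\},\,r_t\ne i}.
\]
Here $\E I\ge\nu_i/(2(1-\delta))\ge8$ and $\operatorname{Var}I\le\E I$, so Chebyshev's inequality gives $\Pr[I>\E I/2]\ge1/2$. Burkholder's weak-type inequality \cite[Theorem~3.1]{Bur73} states that $z\Pr[\mathcal S>z]$ is at most three times the $L^1$ bound of the martingale, for every $z>0$. Taking $z=q_*\sqrt{\E I/2}$ yields
\[
 \E|X_i|\ge\frac{q_*}{12}\sqrt{\frac{\nu_i}{1-\delta}}.
\]
Summing over $i$ completes the proof. \qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:stable}}\label{sec:proof-main}

We first construct workloads. Let $p_{\min}:=\min_ip_i$, $\nu:=\max_j\Pr[j\in\cC]$, and
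\[
 g:=\min_{\emptyset\ne S\subsetneq[n]}\frac{\sum_ip_iP(i,S)(1-P(i,S))}{\min\{|S|,n-|S|\}}.
\]
The network is linked if and only if $g>0$.

\begin{lemma}\label{lem:workload}
Suppose that $\kappa<1$. There is a workload with margin $0$ and all $v_i>0$. If $d\ge2$, there is a workload with margin $(1-\kappa)q^3p_{\min}g/(2d\nu)$.
\end{lemma}

\begin{proof}
Split the probability of each nonempty value of $A$ among its members, and let $x_i$ be the total assigned to $i$. Every such splitting is a workload with $\sum_{i\in S}x_i\le f(S)$ for all $S$. By \eqref{eq:kappa} and the max-flow min-cut theorem, some splitting $x^0$ satisfies $x_i^0\le\kappa b_i\mu_i$ for all $i$. This proves the first assertion.

Let $x^1$ be the equal splitting, so that $x_i^1\le\nu$. For $d\ge2$, considering the first two draws gives
\[
 f(S)-\sum_{i\in S}x_i^1\ge\frac1d\Pr[A\text{ meets both $S$ and its complement}]\ge\frac{q^2g}d\min\{|S|,n-|S|\}.
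\]
Put $\eta:=(1-\kappa)qp_{\min}/(2\nu)$, which is at most $1/2$ because $\nu\ge1/n$. Let $x:=(1-\eta)x^0+\eta x^1$. Since $\mu_i\ge qp_{\min}$, we have $b_i\mu_i-x_i\ge\eta\nu$. Singleton cuts show that $g\le\nu$, so $x$ has margin $\eta q^2g/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A linked network has $W(i,j)>0$ for some $i\ne j$. Hence $\xi>0$, and some $\nu_j>0$ when $d=1$. All three lower bounds follow from Proposition~\ref{prop:lower}. The exponential upper bound follows from Lemma~\ref{lem:workload} and Theorem~\ref{thm:mech}. It remains to prove the upper bound $O(\sqrt{1-\delta})$ when $\kappa<1$.

Take the first workload of Lemma~\ref{lem:workload}, and let $v_*:=\min_iv_i>0$. Put $\beta:=\sqrt{1-\delta}$ and $B:=\ln n+35b^2+1$. Run the mechanism with
\[
 \psi(z)=e^{\beta z},\qquad L=\frac{v_*}{4(1-\delta)},\qquad U=\infty,\qquad\theta=0,\qquad s_0=-\frac B\beta\mathbf 1.
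\]
Let $\cX:=\{s:\Psi(s)\le ne^{-B},\ \min_is_i\ge-L-3b\}$. Every $s\in\cX$ has $\beta s_i\le-(35b^2+1)$, so $\cX$ is bounded.

For $\delta$ close to $1$, the set $\cX$ contains $s_0$, and Lemma~\ref{lem:step} applies on $\cX$ with $h=\zeta=0$. It shows that the constraint $s_i\ge-L-3b$ is preserved. Also, $\omega_i\le7b\beta\lambda_i$ and $\sum_i\lambda_i=\beta\Psi(s)$. Hence, for $\delta$ close to $1$, \eqref{eq:step} gives
\begin{align*}
 \delta\bigl(\Psi(s')-\Psi(s)\bigr)
 &\le\beta\sum_i\lambda_i(\beta s_i+35b^2)+b\beta e^{-\beta L}\\
 &\le-\beta^2\Psi(s)+b\beta e^{-v_*/(4\beta)}
 \le\beta^2\bigl(ne^{-B}-\Psi(s)\bigr).
\end{align*}
Since $\beta^2\le\delta$, the set $\cX$ is invariant. Lemma~\ref{lem:eq} gives an equilibrium with $\Loss_0\le nB\sqrt{1-\delta}/(b_{\min}-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Adding \eqref{eq:stable} for a set and its complement shows that $\cC$ meets both with positive probability. Thus $d\ge2$ and the network is linked. Taking complements in \eqref{eq:stable} also gives $\Pr[\cC\subseteq S]\le\sum_{i\in S}p_i$ for every $S$. Hence $\kappa\le1/b_{\min}<1$ at $q=1$. Since $\kappa$ is continuous in $q$, Theorem~\ref{thm:main} gives the first assertion. For the second, apply Proposition~\ref{prop:lower}(a) to the complement of the violating set.
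\end{proof}

\subsection{Proofs for Section~\ref{sec:large}}\label{sec:proof-large}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
By symmetry, the equal splitting is $x^1=\mu$. Hence $\Pr[\emptyset\ne A\subseteq S]\le\sum_{i\in S}\mu_i$, and $\kappa\le1/b$. Also, $g\ge1/(2n)$, $\nu\le d/n$, $\Lambda\le d$ and $\xi\ge q(1-q)/2$. For $d\ge2$, Lemma~\ref{lem:workload} bounds $\phi$ below independently of $n$, and we apply Theorem~\ref{thm:mech} and Proposition~\ref{prop:lower}(b). For $d=1$, we apply Proposition~\ref{prop:lower}(c) with $\nu_i\ge1/(2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sbm}]
For $i\in H_u$ and $j\in H_v$, let $\bar P(i,j):=R(u,v)/(\alpha_vn)=\Theta(1/n)$. By Chernoff's bound, with high probability every agent's number of neighbors in every community is $1+o(1)$ times its mean. Then $\max_{i,j}P(i,j)=O(1/L_n)$, and the column sums of $P$ and $\bar P$ differ by $o(1)$ uniformly. By \cite[Lemma~6]{SYY}, $\|P-\bar P\|_2\to0$ in probability whenever $L_n=\Omega(\ln n)$ and the minimum degree is $\Omega(L_n)$ with high probability. We work on an event of high probability on which all these estimates hold. The bounds below are uniform in $S\subseteq[n]$.

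Let $z:=P\mathbf 1_S$ and $\bar z:=\bar P\mathbf 1_S$. Then
\[
 \sum_i(z_i-\bar z_i)=o(|S|),\qquad\|z-\bar z\|_2=o\bigl(\sqrt{|S|}\bigr),\qquad\|z\|_2+\|\bar z\|_2=O\bigl(\sqrt{|S|}\bigr).
\]
Any fixed polynomial $G$ satisfies
\[
 G(z_i)-G(\bar z_i)=G'(0)(z_i-\bar z_i)+O\bigl((z_i+\bar z_i)|z_i-\bar z_i|\bigr),
\]
so Cauchy--Schwarz gives
\begin{equation}\label{eq:poly}
 \sum_iG(z_i)=\sum_iG(\bar z_i)+o(|S|).
\end{equation}

If each of the $d$ draws had its own availability coin, $\Pr[\emptyset\ne A\subseteq S\mid r=i]$ would equal $F(z_i)$. This modification matters only if two draws coincide and some draw lies in $S$, an event of probability $O(z_i/L_n)$. Write $y_u:=|S\cap H_u|/|H_u|$, so that $\bar z_i=(Ry)_u$ for $i\in H_u$. Applying \eqref{eq:poly} with $G=F$ yields
\begin{equation}\label{eq:block}
 \Pr[\emptyset\ne A\subseteq S]=\sum_u\alpha_uF((Ry)_u)+o(|S|/n),\qquad\mu_i=\frac{F(1)+o(1)}n.
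\end{equation}
If $b<b^*$, take $S$ to be a union of communities attaining $b^*$. Then \eqref{eq:block} and Proposition~\ref{prop:lower}(a) prove part~(b).

Suppose that $b>b^*$. The function
\[
 y\longmapsto\sum_u\alpha_uF((Ry)_u)-b^*F(1)\sum_u\alpha_uy_u
\]
is convex on $[0,1]^m$ and nonpositive at its vertices, so it is nonpositive throughout. By \eqref{eq:block}, $\kappa\le b^*/b+o(1)$.

For $|S|\le n/2$, we have $\bar z_i=\Omega(|S|/n)$ and $1-\bar z_i=\Omega(1)$. Thus \eqref{eq:poly} with $G(z)=z(1-z)$ gives $g=\Omega(1/n)$. The column sums of $P$ are bounded, so $\nu=O(1/n)$. Lemma~\ref{lem:workload} now provides a workload with $\phi=\Omega(1)$. Finally, $\Lambda=O(n/L_n)$ and $\xi=F(1)+o(1)$. Theorem~\ref{thm:mech} and Proposition~\ref{prop:lower}(b) prove part~(a).
\end{proof}

\end{document}
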